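\documentclass[12pt]{article}
\title{Definable V-topologies on dp-finite fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\opd}{\operatorname{opD}}
\newcommand{\dpr}{\operatorname{dp-rk}}

\newenvironment{claimproof}
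  {\begin{proof}[Proof of the claim]}{\end{proof}}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Johnson's theorem that an unstable field of
  finite dp-rank carries a definable V-topology.  From it we recover his
  reduction of the dp-finite Shelah conjecture to the dp-finite
  henselianity conjecture.

  The construction uses no heavy sets, connected components, or modular
  lattices.  It starts from an ird-pattern of maximal depth, and it
  applies to every unstable field of finite op-dimension.
\end{abstract}

\section{Introduction}

The classification of dp-finite fields rests on the following two
statements.
\begin{conjecture}[Henselianity, dp-finite case]\label{hens:conj}
  If a valued field $(K,v)$ has finite dp-rank, then $v$ is henselian.
\end{conjecture}
\begin{conjecture}[Shelah, dp-finite case]\label{shelah:conj}
  An infinite field of finite dp-rank is algebraically closed, is real
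  closed, or has a non-trivial henselian valuation.
\end{conjecture}
Johnson proved both in a series of six papers ending with \cite{dp6};
see \cite{anscombe} for a survey.  The main results of the fifth paper
\cite{dp5} are these:
\begin{theorem}[Johnson]\label{thm1}
  Conjecture~\ref{hens:conj} implies Conjecture~\ref{shelah:conj}.
\end{theorem}
\begin{theorem}[Johnson]\label{thm2}
  There is a definable V-topology on every unstable dp-finite field,
  possibly with extra structure.
\end{theorem}

The proof of Theorem~\ref{thm2} in \cite{dp5}, which is the only one we
know of, depends on most of \cite{dp1}.  It needs a notion of
\emph{heavy set} that is definable in families (\cite{dp1}, \S3--4), a
dichotomy involving finite Morley rank (\S5), a group of infinitesimals
(\S6), a uniform bound on the quotients $H/H^{00}$ (\S8), and ranks on
modular lattices (\S9--10).  To these, \cite{dp5} adds golden lattices
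and $W_n$-topologies.  The later paper \cite{translating} has a short
proof that definable field topologies on dp-finite fields are
$W_n$-topologies, but there the definable topology is given in advance.

We prove Theorem~\ref{thm2} without using any result from these papers.
Beyond elementary model theory, we need only extraction of
indiscernibles, Chevalley's extension theorem, and weak approximation.
The argument gives a little more.  Let $\opd(K)$ be the
\emph{op-dimension} of $K$, recalled in \S\ref{review:sec}.  It is at
most the dp-rank, and it is positive if $K$ is unstable.
\begin{theorem}\label{thm3}
  Let $K$ be a field, possibly with extra structure.  If
  $0 < \opd(K) < \infty$, then there is a definable V-topology on $K$.
\end{theorem}

The plan is to build one type-definable ring of infinitesimals
(\S\ref{big:sec}--\ref{inf:sec}) and to show that any such ring yields a
valuation (\S\ref{rings:sec}).  There are four simplifications.
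\begin{itemize}
\item In place of heavy sets, we use the sets carrying an ird-pattern of
  maximal depth for one fixed formula.  This condition is visibly
  type-definable in families, which is all we need.  It is also
  immediate that two such sets can be disjoint, so Morley rank never
  appears.
\item The infinitesimal affine maps form a group by a direct splitting
  argument (Lemma~\ref{split:lem}).  This replaces the arguments with
  heirs and externally definable sets in \cite{dp1,dp2}.
\item Conjugation in that group shows that the infinitesimals are closed
  under multiplication.  We can therefore work with a single ring, and
  need no lattice of subgroups.
\item Chevalley's theorem gives an explicit type-definition of a
  valuation ideal (Claim~\ref{chev:claim}), so we need no general theory
  of $W_n$-topologies.
\end{itemize}

Several ideas are borrowed.  The definition of infinitesimals follows
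Johnson \cite{dpmin,dp1}, and its affine version follows \S3 of
\cite{dp2}.  The notion of a $W_d$-set, the argument for
Proposition~\ref{def:prop}, and the bound on incomparable valuation
rings come from \cite{dp5}, \S2--4.  Proposition~\ref{weight:prop}
adapts the usual argument bounding independent families of subgroups
(cf.\ \cite{CKS}, \S4).  Lemma~\ref{fiber:lem} is a fixed-formula form
of the subadditivity of op-dimension, due to Guingona and Hill
\cite{GH}.  Extending an independent family of sets one at a time, as in
Lemma~\ref{split:lem}, is used for another purpose in
\cite{translating}, \S3.  Theorem~\ref{thm1} is deduced along the lines
of \cite{dp5} and \cite{HHJ}.  We do not reprove the further results of
\cite{dp5} on the canonical topology and on general $W_n$-topologies.

\subsection{Review of valuations and patterns}\label{review:sec}

Fields may have extra structure, and ``definable'' allows parameters.
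We write $\Kk$ for a monster model extending $K$.  In $\Kk$, projections
of type-definable sets are type-definable, and two disjoint
type-definable sets are separated by a definable set.

A \emph{V-topology} is a Hausdorff non-discrete field topology in which
every neighborhood $W$ of $0$ admits a neighborhood $V$ of $0$ such that
$xy \in V$ implies $x \in W$ or $y \in W$ \cite{PZ}.  It is
\emph{definable} if $0$ has a uniformly definable basis of
neighborhoods.  Any non-trivial valuation induces a V-topology.  We
write $\mm$ or $\mm_i$ for the maximal ideal of a valuation ring $\Oo$
or $\Oo_i$.
\begin{fact}[\cite{EP}, Theorems~3.1.1 and 3.2.7]\label{val:fact}
  Let $F$ be a field.
  \begin{enumerate}
  \item If $S$ is a subring of $F$ and $\mathfrak{a}$ is a proper ideal
    of $S$, then some valuation ring $\Oo$ of $F$ satisfies
    $S \subseteq \Oo$ and $\mathfrak{a} \subseteq \mm$.
  \item If $\Oo_0, \ldots, \Oo_m$ are pairwise incomparable valuation
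    rings of $F$, then the map
    $\bigcap_i \Oo_i \to \prod_i \Oo_i/\mm_i$ is onto.
  \end{enumerate}
\end{fact}

Let $I = \Qq \setminus \{0\}$.  A \emph{pattern} (or ird-pattern) of
\emph{depth} $m$ in a type-definable set $X$ consists of formulas
$\phi_i(x;y)$ and \emph{rows} $(c_{i,q})_{q \in I}$, for
$1 \le i \le m$, such that for every $\eta \in \Qq^m$ some $a \in X$
satisfies
\[ \phi_i(a;c_{i,q}) \iff q > \eta_i \qquad \text{for all $i$ and $q$.} \]
We say that such an $a$ \emph{realizes} $\eta$.  The op-dimension
$\opd(K)$ is the supremum of the depths of patterns in the set $\Kk$
(\cite{GH}, \S1).

Sequences are \emph{mutually indiscernible} over $A$ if each is
indiscernible over $A$ together with the others.
\begin{fact}[Extraction; \cite{simon}, \S4.1]\label{extract:fact}
  Let $A$ be small.  Finitely many infinite sequences can be replaced by
  sequences mutually indiscernible over $A$, retaining every formula
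  over $A$ that held for all choices of increasing tuples from the
  original sequences.
\end{fact}
In particular, the rows of a pattern can be made mutually indiscernible
over any small set.  We will often use the following converse.
\begin{remark}\label{onecut:rem}
  Suppose that the rows $(c_{i,q})_{q \in I}$ are mutually indiscernible
  over the parameters of $X$ and the $\phi_i$, and that some $a \in X$
  realizes $\eta = 0$.  Then they form a pattern in $X$.  Indeed, an
  automorphism fixing those parameters carries any finitely many of the
  conditions for a given $\eta$ to conditions for $0$.
\end{remark}
If the rows of a pattern are mutually indiscernible and $a$ realizes
$0$, then no row is indiscernible over $a$.  So $\opd(K) \le \dpr(K)$,
by the definition of dp-rank.  If $K$ is unstable, then some formula
$\phi(x;y)$ with $x$ a single variable has the order property
(\cite{shelah-book}, Theorem~II.2.13), so $\opd(K) \ge 1$.  Thus
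Theorem~\ref{thm2} is a special case of Theorem~\ref{thm3}.

\begin{assumption}
  In \S\ref{rings:sec}--\ref{inf:sec}, the number $d = \opd(K)$ is
  finite and positive.
\end{assumption}

\section{Infinitesimal rings}\label{rings:sec}

\begin{definition}\label{ring:def}
  An \emph{infinitesimal ring} is a type-definable subgroup $J$ of
  $(\Kk,+)$ with the following properties:
  \begin{description}
  \item[(Product)] $J \cdot J \subseteq J$.
  \item[(Inverse)] $1 + J$ is a subgroup of $\Kk^\times$.  In
    particular, $J \ne \Kk$.
  \item[(Scaling)] For each finite $F \subseteq \Kk$, some
    $c \in \Kk^\times$ satisfies $cF \subseteq J$.
  \end{description}
\end{definition}
We construct one in \S\ref{inf:sec}.  For this section, fix an
infinitesimal ring $J$.  A \emph{multiple} of $J$ is a set $cJ$ with
$c \in \Kk^\times$.

\begin{lemma}\label{basic:lem}~
  \begin{enumerate}
  \item A finite sum of multiples of $J$ lies in a multiple of $J$.  A
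    finite intersection of multiples of $J$ contains a multiple of $J$.
  \item (Nakayama) Let $L \le (\Kk,+)$ satisfy $JL \subseteq L$.  If
    $b \in L + bJ$, then $b \in L$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) follows from Scaling and Product: if $cb_i \in J$ then
  $b_iJ \subseteq c^{-1}J$, and if $c/b_i \in J$ then
  $cJ \subseteq b_iJ$.  In (2), we have $ub \in L$ for some
  $u \in 1+J$, and so $b \in u^{-1}L \subseteq (1+J)L \subseteq L$.
\end{proof}

\subsection{Finite weight}

As in \cite{dp5}, call $P \subseteq \Kk$ a \emph{$W_d$-set} if for all
$b_0, \ldots, b_d \in \Kk$, some $b_i$ belongs to
$\sum_{j \ne i} b_jP$.

\begin{proposition}\label{weight:prop}
  There is $a \in \Kk^\times$ such that $P = a^{-1}J$ is a $W_d$-set.
\end{proposition}
\begin{proof}
  Take a non-zero $t \in J$.  The groups $t^kJ$ are non-zero and
  decreasing, so saturation gives $a \ne 0$ with $at^{-k} \in J$ for all
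  $k \ge 0$.  Suppose $a^{-1}J$ is not a $W_d$-set.  Then there are
  $b_0, \ldots, b_d$ such that
  \[ ab_i \notin L_i := \sum_{j \ne i} b_jJ \qquad \text{for all $i$.} \]
  The type-definable sets
  \[ Y_i = L_i + ab_iJ, \qquad Z_i = \{z \in \Kk : ab_i \in L_i + zJ\} \]
  are disjoint, since a common element would give
  $ab_i \in L_i + ab_iJ$, contrary to Lemma~\ref{basic:lem}(2).  Choose
  a definable set $C_i$ containing $Z_i$ and disjoint from $Y_i$.

  For $\eta \in \Nn^{d+1}$, put $s_\eta = \sum_j t^{\eta_j}b_j$.  For
  $k \in \Nn$, the element $z = at^{-k}s_\eta$ satisfies
  \[ z \in L_i + ab_i\,t^{\eta_i - k}. \]
  If $k < \eta_i$, then $z \in Y_i$.  If $k > \eta_i$, then multiplying
  by $t^{k-\eta_i} \in J$ shows that $z \in Z_i$.  So for odd $k$ and
  even $\eta_0, \ldots, \eta_d$,
  \[ s_\eta \cdot at^{-k} \in C_i \iff k > \eta_i. \]
  By compactness, the formulas $xy \in C_i$ give a pattern of depth
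  $d+1$ in $\Kk$, which is impossible.
\end{proof}
Fix these $a$ and $P$ for the rest of the section.

\subsection{A definable set}

\begin{proposition}\label{def:prop}
  Some definable set $D$ contains $P$ and lies in a multiple of $J$.
\end{proposition}
\begin{proof}[Proof (cf.\ Proposition~4.1 in \cite{dp5})]
  Choose $b_1, \ldots, b_r$, with $r$ as large as possible, such that
  \[ b_i \notin M_i := \sum_{j \ne i} b_jP \qquad \text{for all $i$.} \]
  Here an empty sum is $\{0\}$, and $1 \le r \le d$ by
  Proposition~\ref{weight:prop}.  The set
  \[ \Omega = \{x \in \Kk : b_i \notin M_i + xP \text{ for all } i\} \]
  has type-definable complement, and
  \[ \bigcap_i ab_iJ \subseteq \Omega \subseteq \sum_i b_iP. \]
  The first inclusion follows from Lemma~\ref{basic:lem}(2), as
  $x \in ab_iJ$ implies $xP \subseteq b_iJ$.  The second holds by
  maximality of $r$.  By Lemma~\ref{basic:lem}(1), we get
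  $cJ \subseteq \Omega \subseteq c'J$ for some $c, c' \ne 0$.  Take a
  definable set between $cJ$ and $\Omega$, and multiply it by
  $(ac)^{-1}$.
\end{proof}

\subsection{A valuation ring}

\begin{proposition}\label{val:prop}
  There are a valuation ring $\Oo \ne \Kk$ and a definable set $B$ with
  $\mm \subseteq B \subseteq \Oo$.
\end{proposition}
\begin{proof}
  The ring $R$ generated by $D$ is the increasing union of the definable
  sets
  \[ D_0 = D \cup \{1\}, \qquad
     D_{k+1} = D_k \cup (D_k - D_k) \cup (D_k \cdot D_k). \]
  By induction and Lemma~\ref{basic:lem}(1), each $D_k$ lies in a
  multiple of $J$, so $D_k \ne \Kk$.  By saturation, $R \ne \Kk$.  Since
  $P \subseteq R$, Scaling shows that $R$ has fraction field $\Kk$.
  Hence $R$ is not a field, and by Fact~\ref{val:fact}(1) it lies in a
  non-trivial valuation ring.

  By Zorn's lemma, each valuation ring containing $R$ contains a minimal
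  such ring.  There are at most $d$ minimal ones.  Otherwise, apply
  Fact~\ref{val:fact}(2) to $d+1$ of them to get $b_0, \ldots, b_d$ with
  $b_i \in 1 + \mm_i$ and $b_j \in \mm_i$ for $j \ne i$.  Then
  $\sum_{j \ne i} b_jP \subseteq \mm_i$ omits $b_i$ for every $i$,
  although $P$ is a $W_d$-set.

  Let $\Oo_1, \ldots, \Oo_s$ be the minimal valuation rings containing
  $R$.  They are non-trivial and pairwise incomparable, so we can choose
  $u_j \in \mm_1 \setminus \mm_j$ for $2 \le j \le s$.
  \begin{claim}\label{chev:claim}
    An element $x$ lies in $\mm_1$ if and only if $x, u_2, \ldots, u_s$
    generate a proper ideal of $R[x,u_2,\ldots,u_s]$.
  \end{claim}
  \begin{claimproof}
    If $x \in \mm_1$, then the ideal is contained in $\mm_1$.
    Conversely, if the ideal is proper, Fact~\ref{val:fact}(1) gives a
    valuation ring $\Oo \supseteq R$ with $x, u_2, \ldots, u_s \in \mm$.
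    Some $\Oo_j$ is contained in $\Oo$, and then $\mm \subseteq \mm_j$.
    The choice of $u_2, \ldots, u_s$ forces $j = 1$.
  \end{claimproof}
  Thus $x \notin \mm_1$ exactly when $f(x,u_2,\ldots,u_s) = 1$ for some
  polynomial $f$ over $R$ with no constant term.  This is a countable
  disjunction of definable conditions, the $k$th saying that $f$ can be
  found with degree at most $k$ and coefficients in $D_k$.  So $\mm_1$
  is type-definable, and so is
  $\Kk \setminus \Oo_1 = \{1/x : 0 \ne x \in \mm_1\}$.  Take
  $\Oo = \Oo_1$, and let $B$ separate these two sets.
\end{proof}

\section{Big sets}\label{big:sec}

Let $G$ be the group of affine maps $x \mapsto \mu x + \delta$, where
$\mu \in \Kk^\times$ and $\delta \in \Kk$.  Take a pattern of depth $d$
in $\Kk$, with parameter-free formulas $\phi_1, \ldots, \phi_d$.  The
sets $g(\phi_i(\Kk;c))$, for $g \in G$ and arbitrary $i$ and $c$, form a
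uniformly definable family.  We can therefore fix a parameter-free
formula $\phi(x;y)$ such that
\begin{itemize}
\item $G$ permutes the sets $\phi(\Kk;c)$, and
\item $\Kk$ has a pattern of depth $d$ using $\phi$ in every row.
\end{itemize}

\begin{definition}
  A type-definable set $X \subseteq \Kk$ is \emph{big} if it has a
  pattern of depth $d$ using $\phi$ in every row.
\end{definition}
Big sets are infinite.  Bigness is preserved by $G$, by automorphisms,
and by passing to type-definable supersets.

\begin{lemma}\label{big:lem}~
  \begin{enumerate}
  \item If $X, Y$ are type-definable and $X \cup Y$ is big, then $X$ or
    $Y$ is big.
  \item A small downward directed family of big sets has big
    intersection.
  \item If $(X_e)_e$ is an $A$-definable family, then
    $\{e : X_e \text{ is big}\}$ is type-definable over $A$.
  \item There are two disjoint big definable sets.
  \end{enumerate}
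\end{lemma}
\begin{proof}
  For (1), make the rows mutually indiscernible over the parameters of
  $X$ and $Y$.  An element of $X \cup Y$ realizing $0$ lies in $X$ or in
  $Y$, and Remark~\ref{onecut:rem} applies.

  Because $\phi$ is fixed, bigness asserts the consistency of one
  partial type, whose variables stand for the $c_{i,q}$ and for the
  elements realizing each $\eta$.  So (2) and (3) follow by compactness.

  For (4), take a pattern showing that $\Kk$ is big.  An element
  realizing $\eta$ lies in $C = \phi(\Kk;c_{1,1})$ exactly when
  $\eta_1 < 1$.  Restrict the first row to the indices below $1$, or to
  those above $1$, and reindex.  This shows that $C$ and
  $\Kk \setminus C$ are both big.
\end{proof}

\begin{lemma}\label{fiber:lem}
  Let $\Gamma$ be $(\Kk,+)$ or $(\Kk^\times,\cdot)$, written
  multiplicatively, and let $X, Y \subseteq \Gamma$ be big.  Then
  $X \cap gY$ is big for all $g$ in some big subset of $\Gamma$.
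\end{lemma}
\begin{proof}
  Let $X$ and $Y$ be type-definable over $A$.  Their patterns combine
  into a pattern of depth $2d$ in $X \times Y$.  Make its rows mutually
  indiscernible over $A$, and let $(a,b) \in X \times Y$ realize $0$.

  Divide each row into its negative and positive halves.  By
  Fact~\ref{extract:fact}, we may assume that the $4d$ halves are
  mutually indiscernible over $Aab$.  This second extraction preserves
  the type of the array over $A$, and $(a,b)$ still realizes $0$, since
  the relevant formulas held for all increasing tuples from the halves.

  Say that $e \in \Kk$ \emph{cuts} a row if that row is not
  indiscernible over $A$, $e$, and the other rows.
  \begin{claim}
    An element $e \in \Kk$ definable over $Aab$ cuts at most $d$ rows.
  \end{claim}
  \begin{claimproof}
    Suppose $e$ cuts row $i$.  Then some formula
    $\theta(e;y_1,\ldots,y_k)$, with parameters from $A$ and the other
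    rows, is not constant on increasing $k$-tuples from row $i$.  Its
    truth value depends only on how many of the $k$ indices are
    negative.  So we can fix all but one entry in such a way that the
    truth value changes when the remaining index crosses $0$.  Negating
    if necessary, we get a formula $\psi_i(x;y)$, with parameters from
    $A$ and the array, such that
    \[ \psi_i(e;c_{i,q}) \iff q > 0 \qquad
       \text{for all $q \in I$ close to $0$.} \]
    Do this for every row cut by $e$.  Then restrict the rows to an
    interval around $0$ on which these equivalences hold, and which
    avoids the indices of the finitely many array entries used as
    parameters.  The restricted rows are mutually indiscernible over the
    parameters of all the $\psi_i$.  By Remark~\ref{onecut:rem}, the
    rows cut by $e$ now form a pattern in $\Kk$.  So there are at most
    $d$ of them.
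  \end{claimproof}

  Apply the claim to $g = ab^{-1}$.  There are $d$ rows not cut by $g$,
  and these are mutually indiscernible over $Ag$.  The element
  $a \in X \cap gY$ realizes $0$ in them, if we use $\phi(x;y)$ for rows
  coming from $X$ and $\phi(g^{-1}x;y)$ for rows coming from $Y$.  By
  Remark~\ref{onecut:rem}, we have a pattern of depth $d$ in
  $X \cap gY$.  Every instance of $\phi(g^{-1}x;y)$ is equivalent to an
  instance of $\phi$, so $X \cap gY$ is big.

  Now apply the claim to $b$.  It cuts all $d$ rows coming from $Y$, so
  it cuts none coming from $X$.  By Remark~\ref{onecut:rem}, the set
  $X'$ of realizations of $\operatorname{tp}(a/Ab)$ is big.  So
  $X'b^{-1}$ is big.  Each $g' \in X'b^{-1}$ is conjugate to $g$ over
  $A$, and hence $X \cap g'Y$ is big.
\end{proof}

\section{Construction of the infinitesimals}\label{inf:sec}

For a big definable set $X$, put
\[ N(X) = \{g \in G : X \cap gX \text{ is big}\}. \]
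This set contains the identity.  By Lemma~\ref{big:lem}(3), it is
type-definable over the parameters of $X$.

\begin{lemma}\label{split:lem}
  For every big definable set $X$, there are big definable sets
  $X_1, \ldots, X_s$ such that
  \[ g, h \in N(X_1) \cap \cdots \cap N(X_s) \implies g^{-1}h \in N(X). \]
\end{lemma}
\begin{proof}
  Consider tuples $g_1, \ldots, g_m \in G$ such that the sets
  $g_1X, \ldots, g_mX$ divide $X$ into $2^m$ Boolean cells, all of them
  big.  The empty tuple qualifies.  The length $m$ is bounded, as
  otherwise the formula $x \in gX$ has the independence property and
  gives patterns of every depth.  Take $m$ maximal, and let
  $X_1, \ldots, X_s$ be the cells.

  Let $g, h \in \bigcap_j N(X_j)$.  Since $X_j \subseteq X$, both
  $X_j \cap gX$ and $X_j \cap hX$ are big, for every $j$.  If
  $gX \cap hX$ were not big, then every $X_j \setminus gX$ would be big,
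  by Lemma~\ref{big:lem}(1).  So $gX$ would divide every cell into two
  big pieces, contradicting the maximality of $m$.  Therefore
  $gX \cap hX$ is big, and so is $X \cap g^{-1}hX$.
\end{proof}

\begin{proposition}\label{exist:prop}
  There is an infinitesimal ring in $\Kk$.
\end{proposition}
\begin{proof}
  Take disjoint big definable sets $C$ and $C'$.  By
  Lemma~\ref{fiber:lem}, the set $Z = C \cap (C' + \delta)$ is big for
  some $\delta \ne 0$.  It is disjoint from
  $Z + \delta \subseteq C + \delta$.  After replacing $Z$ with
  $\delta^{-1}Z$, we have $Z \cap (Z+1) = \emptyset$.

  By closing off in $\omega$ steps, find a small set $A$ such that $Z$
  is $A$-definable, and such that the sets $X_j$ in
  Lemma~\ref{split:lem} can be taken $A$-definable whenever $X$ is.
  Then
  \[ H = \bigcap \{N(X) : X \text{ is big and $A$-definable}\} \]
  is a subgroup of $G$, type-definable over $A$.  Consider its groups of
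  translations and dilations:
  \[ T = \{\delta \in \Kk : (x \mapsto x + \delta) \in H\}, \qquad
     U = \{\mu \in \Kk^\times : (x \mapsto \mu x) \in H\}. \]
  The set $Z$ shows that $1 \notin T$.
  \begin{claim}
    $T$ and $U$ are big.
  \end{claim}
  \begin{claimproof}
    Let $\Gamma$ be $(\Kk,+)$ or $\Kk^\times$, viewed as a subgroup of
    $G$.  By Lemma~\ref{big:lem}(2), it suffices to show that
    $\Gamma \cap N(X_1) \cap \cdots \cap N(X_s)$ is big for any big
    definable $X_1, \ldots, X_s$.  Deleting $0$ if necessary, assume
    $X_j \subseteq \Gamma$.  Repeated use of Lemma~\ref{fiber:lem} gives
    $g_j \in \Gamma$ such that $Y = \bigcap_j g_jX_j$ is big.  As
    $\Gamma$ is commutative,
    \[ \Gamma \cap N(Y) \subseteq \Gamma \cap N(g_jX_j)
       = \Gamma \cap N(X_j) \qquad \text{for all $j$.} \]
    The left side is big, again by Lemma~\ref{fiber:lem}.
  \end{claimproof}
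  \begin{claim}
    $T$ satisfies Product and Scaling.
  \end{claim}
  \begin{claimproof}
    Let $\delta \in T$.  Every $A$-definable $X \supseteq U$ is big, and
    so meets $X + \delta$.  By compactness, $U$ meets $U + \delta$.
    Thus $T \subseteq U - U$.  Conjugating translations by dilations in
    $H$ gives $U \cdot T \subseteq T$.  Hence
    \[ T \cdot T \subseteq (U - U) \cdot T \subseteq T. \]
    For $b \ne 0$, Lemma~\ref{fiber:lem} shows that $T$ has infinite
    intersection with some coset of $b^{-1}T$.  Taking a difference, we
    find $c_b \ne 0$ with $c_b \in T$ and $c_bb \in T$.  If $F$ is
    finite, the product $c$ of the $c_b$ for $b \in F \setminus \{0\}$
    satisfies $cF \subseteq T$.
  \end{claimproof}

  It remains to arrange Inverse.  The set $1 + T$ is closed under
  multiplication and omits $0$, so we can form
  \[ J = \left\{ \frac{x}{1+y} : x, y \in T \right\}. \]
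  This set is type-definable, contains $T$, and is closed under
  subtraction and multiplication.  Finally, $1 + J$ is the set of
  quotients of two elements of $1 + T$, which is a subgroup of
  $\Kk^\times$.
\end{proof}

\section{Dp-finite fields}

\subsection{The definable V-topology}

\begin{proof}[Proof of Theorems~\ref{thm2} and \ref{thm3}]
  In either case $0 < \opd(K) < \infty$.  Propositions~\ref{exist:prop}
  and \ref{val:prop} give a non-trivial valuation ring $\Oo$ of $\Kk$
  and a definable set $B = \beta(\Kk;e)$ with
  $\mm \subseteq B \subseteq \Oo$.  The sets $cB$ with $c \ne 0$ are
  then a neighborhood basis of $0$ for the valuation topology.  That
  these sets form a neighborhood basis of $0$ for a V-topology is a
  first-order property of $e$.  Since $K \preceq \Kk$, some tuple $e'$
  in $K$ has the same property, and the sets $c\,\beta(K;e')$ define a
  V-topology on $K$.
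\end{proof}

\subsection{From henselianity to the Shelah conjecture}

The deduction of Theorem~\ref{thm1} uses three published results.  The
first two play the same role as in \cite{dp5}.  The third lets us return
from $\Kk$ to $K$.
\begin{fact}\label{final:fact}~
  \begin{enumerate}
  \item An infinite stable field of finite dp-rank is algebraically
    closed (\cite{HP}, Proposition~7.2).
  \item A dp-finite structure remains dp-finite when externally
    definable sets are named.  This is a standard consequence of
    Shelah's quantifier elimination theorem \cite{shelah-ext}.
  \item If a field has a non-trivial henselian valuation and is neither
    separably closed nor real closed, then it has a non-trivial
    valuation ring definable in the language of rings \cite{JK}.
  \end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm1}]
  Assume Conjecture~\ref{hens:conj}.  Let $K$ be an infinite dp-finite
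  field that is neither algebraically closed nor real closed.  By
  Fact~\ref{final:fact}(1), $K$ is unstable, so $d = \opd(K)$ is finite
  and positive.  Take $\mm \subseteq B \subseteq \Oo$ in $\Kk$ as above,
  and a non-zero $t \in \mm$.  Since
  $B \subseteq \Oo \subseteq t^{-1}B$, the valuation ring $\Oo[1/t]$ is
  the increasing union
  \[ \Oo[1/t] = \bigcup_{k \ge 0} t^{-k}B. \]
  It is non-trivial by saturation.  As the union of a chain of uniformly
  definable sets, it is externally definable, by compactness.  By
  Fact~\ref{final:fact}(2) and Conjecture~\ref{hens:conj}, it is
  henselian.

  The field $\Kk$ is perfect.  Otherwise it has characteristic $p > 0$
  and an element $c$ that is not a $p$th power, and the injection
  $(x,y) \mapsto x^p + cy^p$ carries a pattern of depth $2d$ from
  $\Kk \times \Kk$ into $\Kk$.  So $\Kk$ is neither separably closed nor
  real closed.  By Fact~\ref{final:fact}(3), $\Kk$ has a non-trivial
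  definable valuation ring, and therefore so does $K$.  The resulting
  valued field is dp-finite, and a second application of
  Conjecture~\ref{hens:conj} shows that it is henselian.
\end{proof}

\end{document}
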